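\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Jensen's Inequality under $g$-Expectation for Borel Functions\\ and Continuous Quadratic Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.} We determine all Borel functions on $\R^n$ that satisfy Jensen's inequality under a $g$-expectation. They are the locally semiconvex functions for which the differential inequality of Jia and Peng holds almost everywhere. The generators may be random, merely measurable in time, and merely continuous in $(y,z)$, with quadratic growth in $z$. No regularity or growth of the function is assumed, and neither existence nor uniqueness for the underlying equations is required. The theorem fails for every growth exponent larger than two. For Lipschitz generators we obtain the corresponding result for all square integrable random variables.}

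\section{Introduction}

The inequality $h(E[X])\le E[h(X)]$ singles out the convex functions. A Borel function which satisfies it for all $X$ is convex, hence continuous and twice differentiable almost everywhere, and none of this has to be assumed in advance. We prove the analogous statement for expectations generated by backward stochastic differential equations (BSDEs).

Peng's $g$-expectation $\EE^g$ \cite{P} assigns to $X$ the solution of the BSDE with generator $g$ and terminal value $X$. Briand, Coquet, Hu, M\'emin and Peng \cite{BCHMP} noticed that a convex function may violate Jensen's inequality under $\EE^g$. The generators for which this never happens were found by Chen, Kulperger and Jiang \cite{CKJ} and by Hu \cite{Hu}. Jia and Peng \cite{JP} fixed $g$ and asked which functions satisfy the inequality; they called these functions $g$-convex. For a Lipschitz generator with $g(\cdot,0,0)$ bounded, they showed that $h\in C^2(\R)$ is $g$-convex exactly when
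\begin{equation}\label{eq:JP}
\tfrac12h''(y)|z|^2+g(t,h(y),h'(y)z)-h'(y)g(t,y,z)\ge0 .
\end{equation}
They also gave viscosity and almost-everywhere versions of this criterion, for continuous $h$ of polynomial growth and deterministic $g$.

Several extensions followed. Li \cite{Li} proved that continuity of $h$ is automatic in the Lipschitz case, and removed the boundedness of $g(\cdot,0,0)$. Jia and Zhang \cite{JZ} treated a class of locally Lipschitz quadratic generators. Jia and Xu \cite{JX} considered static expectations, quadratic generators, and inequalities between two generators. For $h(y)=y$ and two generators the question is the converse comparison problem, for which see Zheng and Li \cite{ZL} and the recent paper of Shi, Fan and Jiang \cite{SFJ}. All these results concern scalar equations. For Lipschitz systems, the viability theorem of Buckdahn, Quincampoix and R\u a\c scanu \cite{BQR} gives a criterion in terms of the distance to the epigraph of $h$; this link was pointed out in \cite{JP}.

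We consider an $\R^n$-valued generator $f$, a real generator $g$, and an arbitrary Borel function $h:\R^n\to\R$. Both generators are random, continuous in the space variables, and of at most quadratic growth in $z$. Our main result, Theorem~\ref{thm:main}, says that Jensen's inequality from $f$ to $g$ holds if and only if $h$ is locally semiconvex and, for every $z$,
\[
\tfrac12\tr\big(z^\top D^2h(y)z\big)+g\big(t,h(y),Dh(y)z\big)-Dh(y)f(t,y,z)\ge0
\quad\text{for a.e. }(\omega,t,y).
\]
The case $n=1$, $f=g$ is \eqref{eq:JP}. To our knowledge the theorem is new even in that case. The exponent two cannot be increased (Example~\ref{ex:super}).

The main difficulty lies in the necessity of the condition. There is no general existence theorem for quadratic systems, and Peano's theorem does not provide adapted solutions of the forward equation. Moreover, a Borel function can only be tested on solutions that reach prescribed points exactly. We resolve both problems by showing that every approximate solution can be corrected to an exact one, which has the same terminal value with high probability (Lemma~\ref{lem:correct}).

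Section~\ref{sec:facts} fixes the setting. Section~\ref{sec:main} states the main theorem and proves sufficiency. Solutions are constructed in Section~\ref{sec:construct} and used in Section~\ref{sec:nec} to prove necessity. Section~\ref{sec:lip} deals with Lipschitz generators, and Section~\ref{sec:more} with $g$-affine functions and examples.

\section{Preliminaries on $g$-Expectations}\label{sec:facts}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\F_t)$. All stopping times take values in $[0,T]$. Gradients are row vectors, and matrices carry the Euclidean norm. For $\nu\in\R^n$, we write $[\nu]\in\R^{n\times d}$ for the matrix whose first column is $\nu$ and whose other columns vanish.

The generators $f(t,y,z)\in\R^n$ and $g(t,u,v)\in\R$ are defined for $(y,z)\in\R^n\times\R^{n\times d}$ and $(u,v)\in\R\times\R^{1\times d}$. They are progressively measurable, and continuous in $(y,z)$ and $(u,v)$ respectively. We assume that there are a progressive process $\alpha\ge1$ with $E\int_0^T\alpha_t\,dt<\infty$ and a nondecreasing function $c\ge1$ such that
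\begin{equation}\label{eq:H}
\begin{cases}
(a)& |f(t,y,z)|\le c(|y|)(\alpha_t+|z|^2),\qquad |g(t,u,v)|\le c(|u|)(\alpha_t+|v|^2),\\
(b)& \operatorname{sgn}(u)\,g(t,u,v)\le\alpha_t(1+|u|)+c(|u|)|v|^2 .
\end{cases}
\end{equation}

An \emph{It\^o process} on $[\sigma,\tau]$ is a process with $dY=b\,dr+Z\,dW$, where $Y_\sigma$ is $\F_\sigma$-measurable and $\int_\sigma^\tau(|b|+|Z|^2)dr<\infty$ a.s. Its \emph{defect} is $b_r+f(r,Y_r,Z_r)$.

\begin{definition}
An \emph{$f$-solution} is an It\^o process with zero defect. A \emph{$g$-subsolution} on $[\sigma,\tau]$ is a continuous adapted real process $U$ for which there is a progressive $V$, with $\int_\sigma^\tau|V|^2dr<\infty$ a.s., such that a.s.
\begin{equation}\label{eq:sub}
U_s\le U_t+\int_s^tg(r,U_r,V_r)\,dr-\int_s^tV_r\,dW_r,\qquad\sigma\le s\le t\le\tau .
\end{equation}
For bounded $\F_\tau$-measurable $\xi$ we put, with $\esssup\emptyset=-\infty$,
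\[
\mathcal E^g_{\sigma,\tau}[\xi]=\esssup\{U_\sigma:\ U\text{ is a bounded $g$-subsolution on }[\sigma,\tau],\ U_\tau\le\xi\}.
\]
\end{definition}

We abbreviate \eqref{eq:sub} as $dU\ge-g\,dr+V\,dW$.

\begin{remark}
If the BSDE with data $(g,\xi)$ has a bounded solution which dominates the bounded subsolutions, then $\mathcal E^g[\xi]$ is that solution. Thus $\mathcal E^g$ is the usual $g$-expectation under the assumptions of \cite{JP}, and under those of Kobylanski's existence and comparison theorems \cite{K}.
\end{remark}

For $K\ge0$ let $\psi_K(x)=\int_{-\infty}^x((1+w)^+)^2e^{2Kw}dw$. This $C^2$ function vanishes on $(-\infty,-1]$ and is strictly increasing on $[-1,\infty)$. It satisfies $\psi_K'(0)=1$ and $\psi_K''\ge2K\psi_K'$. By It\^o's formula, $dD\ge-b\,dr+\Delta\,dW$ implies
\begin{equation}\label{eq:psi}
d\psi_K(D)\ge\psi_K'(D)\,(K|\Delta|^2-b)\,dr+\psi_K'(D)\Delta\,dW .
\end{equation}

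\begin{lemma}\label{lem:bound}
Let $U$ be a bounded $g$-subsolution on $[\sigma,\tau]$. If $\int_\sigma^\tau\alpha\,dr\le2$ and $U_\tau\le M$ for a constant $M\ge0$, then $U\le e^2(1+M)$.
\end{lemma}

\begin{proof}
Put $a_r=\int_\sigma^r\alpha$, $N=e^a(1+U)-e^2(1+M)$ and $K=c(\|U\|_\infty)$. Where $N>0$ we have $U>0$, so (\ref{eq:H}b) gives $dN\ge-K|e^aV|^2dr+e^aV\,dW$ there. By \eqref{eq:psi}, $\psi_K(N-1)$ is a bounded nonnegative submartingale. It vanishes at $\tau$, hence identically, and so $N\le0$.
\end{proof}

\section{$g$-Convexity for Borel Functions}\label{sec:main}

\begin{definition}
A Borel function $h:\R^n\to\R$ is \emph{$(f,g)$-convex} if
\begin{equation}\tag{J}\label{eq:J}
h(Y_\sigma)\le\mathcal E^g_{\sigma,\tau}[h(Y_\tau)]\quad\text{a.s.}
\end{equation}
for all stopping times $\sigma\le\tau$ and all bounded $f$-solutions $Y$ on $[\sigma,\tau]$ such that $h(Y_\tau)$ is bounded. If $n=1$ and $f=g$, we say that $h$ is \emph{$g$-convex}.
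\end{definition}

When the equations are well posed, \eqref{eq:J} reads $h(\EE^f_{\sigma,\tau}[X])\le\EE^g_{\sigma,\tau}[h(X)]$. We write
\[
\LL^{t,y,z}\varphi=\tfrac12\tr\big(z^\top D^2\varphi(y)z\big)+g\big(t,\varphi(y),D\varphi(y)z\big)-D\varphi(y)f(t,y,z).
\]
A function $h$ is \emph{locally semiconvex} if on each ball $h+\frac\Lambda2|\cdot|^2$ is convex for some $\Lambda\ge0$. By Alexandrov's theorem \cite[Ch.~6]{EG}, such a function has a second order Taylor expansion at almost every point. The Hessian $D^2h$ in this expansion is the density of the absolutely continuous part of the distributional Hessian, and the singular part is nonnegative.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. For a Borel function $h:\R^n\to\R$ the following are equivalent:

(i) $h$ is $(f,g)$-convex;

(ii) $h(Y)$ is a $g$-subsolution for every $f$-solution $Y$;

(iii) $h$ is locally semiconvex and, for each $z\in\R^{n\times d}$,
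\begin{equation}\label{eq:ae}
\LL^{t,y,z}h\ge0,\qquad dP\times dt\times dy\text{-a.e.};
\end{equation}

(iv) $h$ is continuous and is a viscosity subsolution for $dP\times dt$-a.e. $(\omega,t)$. That is, outside one null set, $\LL^{t,x,z}\varphi\ge0$ for all $x,z$ and all $\varphi\in C^2(\R^n)$ with $\varphi(x)=h(x)$ and $\varphi\ge h$ near $x$.

If $\alpha$ is constant, it suffices in (i) to require \eqref{eq:J} for deterministic $\sigma$ and $\tau$.
\end{theorem}

\begin{remark}
Semiconvexity cannot be replaced by convexity: for $f=0$ and $g=|v|^2$, condition (iii) says that $e^{2h}$ is convex. When $g=0$ and $f$ is the quadratic form of a smooth connection, (ii) expresses the known relation between geodesically convex functions and martingales on manifolds \cite{Da,EZ}.
\end{remark}

We begin with (iii)$\Rightarrow$(ii). The next lemma is essentially Bouleau's theorem on convex functions of semimartingales \cite{Bo}; see also \cite{CP,Gr}. We include a short proof.

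\begin{lemma}\label{lem:convex}
Let $k$ be convex and Lipschitz on $\R^n$. Put $h=k-\frac\Lambda2|\cdot|^2$ and $\partial h(y)=\partial k(y)-\Lambda y^\top$. Let $Y$ be a bounded It\^o process on $[\sigma,\tau]$ with $\int_\sigma^\tau(|b|+|Z|^2)dr$ bounded. Then there is a process $V$ with the following properties.

(a) If $k_j$ are convex $C^2$ functions with a common Lipschitz constant, $k_j\to k$ uniformly, and $h_j=k_j-\frac\Lambda2|\cdot|^2$, then $Dh_j(Y)Z\to V$ in $L^2(dP\times dr)$.

(b) For a.e. $(\omega,r)$, we have $pZ_r=V_r$ for all $p\in\partial h(Y_r)$.
\end{lemma}

\begin{proof}
Write $dh_j(Y)=\beta^jdr+V^jdW$, with $V^j=Dh_j(Y)Z$. For a constant $C_1$ independent of $j$,
\begin{equation}\label{eq:lower}
\beta^j\ge-C_1(|b|+|Z|^2).
\end{equation}
The numbers $E\int\beta^jdr=E[h_j(Y_\tau)-h_j(Y_\sigma)]$ are bounded, so $E\int|\beta^j|dr\le C_2$. It\^o's formula for $(h_j-h_i)(Y)^2$ gives
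\[
E\int_\sigma^\tau|V^j-V^i|^2dr\le\|k_j-k_i\|_\infty^2+4C_2\|k_j-k_i\|_\infty .
\]
Thus $V^j$ converges. Interlacing two sequences shows that the limit $V$ does not depend on $(k_j)$. This proves (a).

For a rational row vector $q$, let $k^\ep(y)=\inf_w\{k(y-w)+qw+|w|^2/2\ep\}$. These functions are convex, have the Lipschitz constant of $k$, and converge uniformly to $k$ as $\ep\to0$. Their gradients are $\ep^{-1}$-Lipschitz, and $Dk^\ep(y)$ converges to the projection of $q$ on $\partial k(y)$. These are the standard properties of the Moreau envelope \cite[Ch.~II]{Br}, applied to $y\mapsto k(y)-qy$. Mollifying $k^\ep$ at scale $\ep^2$ changes its gradient by at most $\ep$. Hence (a) yields $pZ_r=V_r$ a.e., where $p+\Lambda Y_r^\top$ is the projection of $q$ on $\partial k(Y_r)$. The projections of the rational vectors are dense in $\partial k(Y_r)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii)$\Rightarrow$(ii)]
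By localization we may assume that $|Y|\le m$ and $\int_\sigma^\tau(|f(r,Y,Z)|+|Z|^2)dr\le m$. On $\{|y|\le m+1\}$, $h$ has the form in Lemma~\ref{lem:convex}. Take $k_j=k*\chi_j$, where $\chi_j\ge0$ is an even mollifier supported in $\{|y|\le1/j\}$. On $\{|y|\le m\}$ we have $Dh_j=Dh*\chi_j$ and $D^2h_j\ge D^2h*\chi_j$.

By Fubini's theorem and continuity in $z$, for a.e. $(\omega,r)$ the inequality \eqref{eq:ae} holds for a.e. $y$ and all $z$. Taking $z=Z_r$, we see that the drift of $h_j(Y)$ satisfies
\[
\beta^j_r\ge\int\chi_j(Y_r-y)\Big\{-g\big(r,h(y),Dh(y)Z_r\big)+Dh(y)\big(f(r,y,Z_r)-f(r,Y_r,Z_r)\big)\Big\}dy .
\]
As $y\to Y_r$ through points of differentiability, $Dh(y)$ is bounded and its cluster points lie in $\partial h(Y_r)$. So $Dh(y)Z_r\to V_r$ by Lemma~\ref{lem:convex}(b). Therefore
\[
\liminf_j\beta_r^j\ge-g(r,h(Y_r),V_r)\quad\text{a.e.}
\]
Along a subsequence, $\int V^jdW\to\int V\,dW$ uniformly a.s. By \eqref{eq:lower}, Fatou's lemma applies on every interval $[s,t]\subset[\sigma,\tau]$. It gives \eqref{eq:sub} for $U=h(Y)$.
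\end{proof}

\section{Solutions with Prescribed Terminal Values}\label{sec:construct}

Fix $x\in\R^n$. In this section we replace $f(t,y,z)$ by $f(t,\pi(y),z)$, where $\pi$ is the projection on the closed ball $\bar B(x,1)$. This does not affect solutions which stay in that ball. With $C=c(|x|+1)$ we now have
\begin{equation}\label{eq:C}
|f(t,y,z)|\le C(\alpha_t+|z|^2)\quad\text{for all }y,z .
\end{equation}

The first lemma removes a defect by means of a strong multiplicative noise, which drives the correction to zero at a small cost in quadratic variation. Steering a process by a volatility that explodes at the terminal time is an old device; compare \cite{Du}.

\begin{lemma}\label{lem:correct}
Let $0<\ep\le1/(12C)$ and $w\in\R^n$. Let $\sigma\le\tau\le t$, with $t$ deterministic. Let $\bar Y$ be an It\^o process on $[\sigma,\tau]$ with diffusion coefficient $\bar Z$ and defect $\gamma$, such that
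\[
E\int_\sigma^\tau|\bar Z|^2dr<\infty,\qquad|w|+E\int_\sigma^\tau|\gamma|\,dr\le\ep^2 .
\]
Then there are a stopping time $\rho\in[\sigma,\tau]$ and an $f$-solution $Y$ on $[\sigma,\rho]$ with $Y_\sigma=\bar Y_\sigma+w$,
\[
P(\rho<\tau)\le2\ep,\qquad\sup_{[\sigma,\rho]}|Y-\bar Y|\le2\ep,\qquad E\int_\sigma^\rho|Z-\bar Z|^2dr\le4\ep^3,
\]
and $Y_t=\bar Y_t$ on $\{\sigma<\rho=t\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: one correction.} Put $\gamma=0$ after $\tau$, and $\lambda_r=\lambda(t-r)^{-1/2}$ with $\lambda>0$. On $[\sigma,t)$ solve the linear equations
\[
dD=-\gamma\,dr+\lambda_rD\,dW^1,\quad D_\sigma=w;\qquad dS=|\gamma|\,dr+\lambda_rS\,dW^1,\quad S_\sigma=|w| .
\]
Variation of constants shows that $|D|\le S$. Let $\rho_1$ be the first time at which $S=\ep$, or $\tau$ if that is earlier. For $t'<t$ and $\rho'=\sigma\vee(\rho_1\wedge t')$ we have $ES_{\rho'}\le\ep^2$. It\^o's formula gives $E\int_\sigma^{\rho'}\lambda_r^2S^2dr\le ES_{\rho'}^2\le\ep^3$. Letting $t'\uparrow t$,
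\begin{equation}\label{eq:cost}
E\int_\sigma^{\rho_1}\lambda_r^2S_r^2\,dr\le\ep^3 .
\end{equation}
So $D$ and $S$ extend to It\^o processes on $[\sigma,\rho_1]$, and $P(\rho_1<\tau)\le ES_{\rho_1}/\ep\le\ep$. Since $\lambda_r^2$ is not integrable at $t$, \eqref{eq:cost} forces $S_t=0$, and hence $D_t=0$, on $\{\sigma<\rho_1=t\}$.

Now apply It\^o's formula to $(S+\theta)^{3/2}$ and let $\theta\downarrow0$. This gives
\[
\tfrac38\,E\int_\sigma^{\rho_1}\lambda_r^2S_r^{3/2}dr\le\ep^{3/2}.
\]
Because $\lambda_r\ge\lambda/\sqrt T$, it follows that $E\int_\sigma^{\rho_1}(\lambda_rS_r)^{3/2}dr\to0$ as $\lambda\to\infty$. Thus $D$ and $\zeta_r=\lambda_r[D_r]$, both set to zero outside $[\sigma,\rho_1]$, tend to zero in $dP\times dr$-measure.

The process $Y^1=\bar Y+D$ on $[\sigma,\rho_1]$ has diffusion coefficient $Z^1=\bar Z+\zeta$ and defect
\[
\gamma^1=f(r,\bar Y+D,\bar Z+\zeta)-f(r,\bar Y,\bar Z).
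\]
By continuity of $f$, $\gamma^1\to0$ in measure. By \eqref{eq:C}, $|\gamma^1|\le C(2\alpha+3|\bar Z|^2)+2C|\zeta|^2$. Hence $(|\gamma^1|-2C|\zeta|^2)^+\to0$ in $L^1$ by dominated convergence. In view of \eqref{eq:cost}, we can fix $\lambda$ so large that
\[
E\int_\sigma^{\rho_1}|\gamma^1|\,dr\le3C\ep^3\le(\ep/2)^2 .
\]

\emph{Step 2: iteration.} Step 1 applies again to $Y^1$ on $[\sigma,\rho_1]$, with $w=0$ and $\ep/2$ in place of $\ep$, and so on. Put $\ep_k=2^{-k}\ep$ and $(Y^0,Z^0,\rho_0)=(\bar Y,\bar Z,\tau)$. We obtain processes $Y^k$ on $[\sigma,\rho_k]$, with $\rho_k$ decreasing, whose defects have $L^1$ norm at most $\ep_k^2$. Moreover $P(\rho_{k+1}<\rho_k)\le\ep_k$, and on $[\sigma,\rho_{k+1}]$
\[
|Y^{k+1}-Y^k|\le\ep_k,\qquad\|Z^{k+1}-Z^k\|_{L^2}\le\ep_k^{3/2}.
\]
Let $\rho=\lim\rho_k$. On $[\sigma,\rho]$, $Y^k$ converges uniformly to some $Y$, and $Z^k$ converges in $L^2$ to some $Z$. By \eqref{eq:C} and Vitali's theorem, $f(r,Y^k,Z^k)\to f(r,Y,Z)$ in $L^1$. So $Y$ is an $f$-solution. The estimates follow by summation. On $\{\sigma<\rho=t\}$ every correction vanishes at time $t$.
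\end{proof}

Approximate solutions are supplied by Tonelli's delayed scheme.

\begin{lemma}\label{lem:delay}
Let $\xi$ be $\F_\sigma$-measurable. Let $\zeta(r,y)\in\R^{n\times d}$ be bounded and jointly measurable for the progressive and Borel $\sigma$-fields. For $\theta>0$ define $\bar Y$ on $[\sigma,\tau]$ by $\bar Y_\sigma=\xi$ and
\[
d\bar Y_r=-f(r,\hat Y_r,\bar Z_r)\,dr+\bar Z_r\,dW_r,\qquad\hat Y_r=\bar Y_{(r-\theta)\vee\sigma},\quad\bar Z_r=\zeta(r,\hat Y_r).
\]
As $\theta\to0$, $\sup|\bar Y-\hat Y|\to0$ in probability, and the defect of $\bar Y$ tends to zero in $L^1(dP\times dr)$.
\end{lemma}

\begin{proof}
The diffusion coefficient is bounded and the drift is dominated by $C(\alpha+\|\zeta\|_\infty^2)$, uniformly in $\theta$. Together with Kolmogorov's criterion this gives the first assertion. The defect is $f(r,\bar Y,\bar Z)-f(r,\hat Y,\bar Z)$. Since $f(r,\cdot,\cdot)$ is uniformly continuous on $\R^n\times\{|z|\le\|\zeta\|_\infty\}$, the second assertion follows by dominated convergence.
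\end{proof}

To deal with functions that are not known to be locally bounded, we need solutions which end in a fixed finite set with probability one. We confine them by noise tangent to the constraints, as in stochastic target problems \cite{ST}.

\begin{lemma}\label{lem:finite}
Let $\kappa=1/(36C)$. There is a finite set $F\subset\R^n$ with the following property. Let $\sigma\le\tau$ be stopping times such that $\int_\sigma^\tau\alpha\,dr$ is $\F_\sigma$-measurable and at most $\kappa^2$. Let $\xi$ be $\F_\sigma$-measurable with $|\xi-x|\le\kappa$. Then there is an $f$-solution $Y$ on $[\sigma,\tau]$ with $Y_\sigma=\xi$, $|Y-x|\le4\kappa$, and $Y_\tau\in F$ on $\{\sigma<\tau\}$.
\end{lemma}

\begin{proof}
We take $x=0$ and argue conditionally on $\{\sigma<\tau\}\in\F_\sigma$.

\emph{Step 1: the geometry.} Cover the sphere $\{|y|=4\kappa\}$ by finitely many, and at least $n$, open balls $B(c_i,\kappa)$ with $3\kappa<|c_i|<5\kappa$. After a small perturbation, any $n$ of the centres are affinely independent. Then any $n$ of the spheres $\partial B(c_i,\kappa)$ meet in at most two points. Let $F$ be the finite set of points lying on at least $n$ of these spheres.

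The process $L_r=\int_r^\tau\alpha$ is adapted on $[\sigma,\tau]$. Put
\[
q_i(r,y)=|y-c_i|^2-\kappa^2-L_r ,
\]
and let $Q(r,y)$ be the $n$-th smallest of the numbers $q_i(r,y)$. Call $(r,y)$ \emph{interior} if $|y|<4\kappa$ and all $q_i(r,y)>0$. The point $(\sigma,\xi)$ is interior. A continuous path starting at an interior point remains interior as long as all the $q_i$ stay positive.

Consider an It\^o process in $\bar B(0,4\kappa)$ whose drift is bounded by $C(\alpha+|Z|^2)$. Since $2C|Y-c_i|\le\frac12$,
\begin{equation}\label{eq:q}
dq_i(r,Y_r)\ge\tfrac12|Z_r|^2dr+2(Y_r-c_i)^\top Z_r\,dW_r .
\end{equation}
As $-2\kappa^2\le q_i\le80\kappa^2$ on this ball, it follows that
\begin{equation}\label{eq:energy}
E\int|Z_r|^2dr\le1 .
\end{equation}

\emph{Step 2: one stage.} Let $0<\ep<1$, let $\sigma'\in[\sigma,\tau)$ be a stopping time, and let $\xi'$ be $\F_{\sigma'}$-measurable with $(\sigma',\xi')$ interior. We claim that there is an $f$-solution on some $[\sigma',\rho]$, with $\rho<\tau$, which starts at $\xi'$, stays interior, and satisfies
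\begin{equation}\label{eq:stage}
P\big(L_\rho\le\ep,\ Q(\rho,Y_\rho)\le\ep\big)\ge1-4\ep .
\end{equation}

Choose $0<\eta\le\ep/5$ so that the event $G=\{\min_iq_i(\sigma',\xi')>3\eta,\ L_{\sigma'}>2\eta\}$ has probability at least $1-\ep$. Let $\nu(y)$ be a Borel unit vector orthogonal to $y-c_i$ for the $n-1$ centres nearest to $y$, ties being broken by the index. Run the scheme of Lemma~\ref{lem:delay} from $(\sigma',\xi')$ with
\[
\zeta(r,y)=\lambda1_{\{L_r\le2\eta\}}[\nu(y)].
\]
Stop it at the first time $\tau'$ at which one of the following holds along $\bar Y$:
\[
\text{(E1) } L\le\eta;\qquad\text{(E2) }\min_iq_i\le\eta;\qquad\text{(E3) }L\le2\eta\text{ and }Q\le4\eta .
\]
Then $\tau'<\tau$, and $\bar Y$ is interior on $[\sigma',\tau']$.

If $G$ occurs and (E1) holds at $\tau'$, then $\int_{\sigma'}^{\tau'}|\bar Z|^2dr\ge\lambda^2\Delta$. Here $\Delta>0$ is the time that $L$ takes to fall from $2\eta$ to $\eta$, and it does not depend on $\lambda$ or $\theta$. By \eqref{eq:energy} we can fix $\lambda$ so that this event has probability at most $\ep$ for all $\theta$.

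Next consider the martingales
\[
M^i=\int_{\sigma'}^{\cdot\wedge\tau'}1_{\{q_i(r,\bar Y_r)\le3\eta\}}(\bar Y_r-c_i)^\top\bar Z_r\,dW_r .
\]
Suppose that $r<\tau'$, that the integrand is not zero, and that $|\bar Y_r-\hat Y_r|\le\eta$. Then $q_i(r,\bar Y_r)\le3\eta$ and $Q(r,\bar Y_r)>4\eta$. Replacing $\bar Y_r$ by $\hat Y_r$ changes each $q_j$ by at most $\eta/2$. So $c_i$ is among the $n-1$ centres nearest to $\hat Y_r$, and the integrand equals $(\bar Y_r-\hat Y_r)^\top\bar Z_r$. By Lemma~\ref{lem:delay}, the quadratic variation of $M^i$, and hence $\sup|M^i|$, tends to zero in probability as $\theta\to0$. By \eqref{eq:q}, $q_i$ can fall from $3\eta$ to $\eta$ only if $M^i$ oscillates by at least $\eta$. Thus, for small $\theta$, the probability that $G$ occurs and (E2) holds at $\tau'$ is at most $\ep$.

For such $\theta$, (E3) holds at $\tau'$ with probability at least $1-3\ep$. Taking $\theta$ smaller if necessary, Lemma~\ref{lem:correct} gives an $f$-solution $Y$ on $[\sigma',\rho]$ with $Y_{\sigma'}=\xi'$, $P(\rho<\tau')\le\ep$ and $|Y-\bar Y|\le\eta$. Passing from $\bar Y$ to $Y$ changes each $q_i$ by less than $\eta$. On $\{\tau'>\sigma'\}$ we have $q_i\ge\eta$ along $\bar Y$, so $Y$ stays interior, and \eqref{eq:stage} follows.

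\emph{Step 3: passage to the limit.} Concatenate stages with $\ep=2^{-k}$, ending at times $\rho_k$. By the Borel--Cantelli lemma, $\tau-\rho_k\le L_{\rho_k}\to0$ and $Q(\rho_k,Y_{\rho_k})\to0$ a.s. By \eqref{eq:energy} and \eqref{eq:C}, $Y$ extends to an $f$-solution on $[\sigma,\tau]$. At time $\tau$ we have $L=0$, all $q_i\ge0$ and $Q=0$. Hence $Y_\tau\in F$.
\end{proof}

\section{Necessity of the Differential Inequality}\label{sec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(i)]
It suffices to prove that $h$ is continuous, since $h(Y)$ is then a bounded subsolution whenever $Y$ is a bounded solution. Let $x_k\to x$, with $|x_k-x|\le\frac12$, and put $\ep_k=2^{-k}/(12C)$ for $k\ge1$. Pass to a subsequence and choose $t_k\uparrow T$, strictly increasing, so that
\[
|x_k-x_{k+1}|+CE\int_{t_k}^T\alpha\,dr\le\ep_k^2 .
\]
Apply Lemma~\ref{lem:correct} to the constant process $x_{k+1}$ on $[t_k,t_{k+1}]$, with $w=x_k-x_{k+1}$. It gives a solution which goes from $x_k$ to $x_{k+1}$, except on an event of probability at most $2\ep_k$ on which it stops early. Concatenate these solutions up to the first early stop. Since $\sum\ep_k^3<\infty$, the result is an $f$-solution in $\bar B(x,1)$. With probability at least $5/6$ it is defined up to $T$, with $Y_{t_k}=x_k$ for all $k$ and $Y_T=x$. As $h(Y)$ has continuous paths, $h(x_k)\to h(x)$ along the subsequence. Hence $h$ is continuous at $x$.
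\end{proof}

We shall use Jensen's inequality only through the following weak form of it.

\medskip\noindent\textbf{Property (P).} \emph{For each $x\in\R^n$ there are $\kappa\in(0,1]$, $\delta_0>0$ and $R\ge0$ for which the following holds. Let $0\le s<t\le T$ with $t-s\le\delta_0$, and let $\tau\in[s,t]$ be a stopping time with $\int_s^\tau\alpha\,dr\le1$. Let $Y$ be an $f$-solution on $[s,\tau]$ such that $Y_s$ is deterministic, $|Y-x|\le\kappa$, and $h(Y_t)$ is bounded on $\{\tau=t\}$. Then for each $\ep>0$ there is a $g$-subsolution $U\le R$ on $[s,\tau]$ with}
\[
P\big(U_s<h(Y_s)-\ep\big)\le\ep,\qquad U_t\le h(Y_t)\ \text{ on }\{\tau=t\}.
\]

\begin{lemma}\label{lem:P}
Statement (i) implies (P). If $\alpha$ is constant, \eqref{eq:J} for deterministic times implies (P).
\end{lemma}

\begin{proof}
Take $\kappa$ and $F$ from Lemma~\ref{lem:finite}. Let $a=\alpha$ if $\alpha$ is constant and $a=1$ otherwise, and let $\delta_0=T\wedge(\kappa^2/a)$. Given $Y$ as in (P), define a stopping time $\tau'$ by $\int_\tau^{\tau'}\alpha\,dr=a(t-\tau)$. Then $\tau'\le t$, and $\tau'=t$ if $\alpha$ is constant. By Lemma~\ref{lem:finite} we can continue $Y$ to $[s,\tau']$ so that $Y_{\tau'}\in F$ on $\{\tau<t\}$. Now $h(Y_{\tau'})$ is bounded, so \eqref{eq:J} applies on $[s,\tau']$. Also $\int_s^{\tau'}\alpha\,dr\le2$.

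Take first $s=\tau=0$ and $t=\delta_0$. Lemma~\ref{lem:bound} gives $h\le M:=e^2(1+\max_F|h|)$ on $\bar B(x,\kappa)$. In general, therefore, $h(Y_{\tau'})\le M$, and every subsolution in the definition of $\mathcal E^g_{s,\tau'}[h(Y_{\tau'})]$ is at most $R:=e^2(1+M)$. This family is stable under pasting along $\F_s$-measurable events. So the essential supremum is an increasing limit of initial values, and a suitable member, restricted to $[s,\tau]$, has the required properties.
\end{proof}

\begin{lemma}\label{lem:cont}
Property (P) implies that $h$ is continuous.
\end{lemma}

\begin{proof}
If $h$ is discontinuous at $x$, there are $m\in\R$, $\eta>0$ and sequences $x_k,y_k\to x$ with $h(x_k)\ge m+\eta$ and $h(y_k)\le m$. Let $t_k\downarrow0$, and let $\tau_k$ be the minimum of $t_k$ and the time at which $\int_0^r\alpha$ reaches $1$. Apply Lemma~\ref{lem:correct} to the constant process $y_k$ on $[0,\tau_k]$, with $t=t_k$ and $w=x_k-y_k$. For large $k$ we obtain solutions in $\bar B(x,\kappa)$ on $[0,\rho_k]$ which start at $x_k$ and end at $y_k$ on $\{\rho_k=t_k\}$. Moreover $P(\rho_k<t_k)\to0$.

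Let $U^k$ be given by (P) with $\ep=1/k$. Put $D^k=U^k-m$ and $K=c(|m|+1+R)$. Where $\psi_K'(D^k)\ne0$ we have $g(r,U^k,V^k)\le K(\alpha+|V^k|^2)$. Also $\psi_K(D^k)$ and $\psi_K'(D^k)$ are uniformly bounded. So \eqref{eq:psi} gives
\[
E\psi_K(D^k_0)\le E\psi_K(D^k_{\rho_k})+o(1)\le\psi_K(0)+o(1).
\]
But the lower limit of the left side is at least $\psi_K(\eta)>\psi_K(0)$, a contradiction.
\end{proof}

The next proof uses two devices from representation theorems for generators: Lebesgue points in time \cite{Ji} and a quadratically penalized supremum \cite{ZL}.

\begin{lemma}\label{lem:visc}
Property (P) implies statement (iv).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cont}, $h$ is continuous. The quantity $\LL^{t,x,z}\varphi$ is a continuous function of $(x,\varphi(x),D\varphi(x),D^2\varphi(x),z)$, and the admissible values of this vector form a separable set. It therefore suffices to fix $x,\varphi,z$ and to prove that $\ell_r:=\LL^{r,x,z}\varphi\ge0$ a.e. Decreasing $\kappa$, we may assume that $\varphi\ge h$ on $\bar B(x,\kappa)$.

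\emph{Step 1: penalization.} For $K\ge0$ set
\begin{align*}
\Phi^K_r(y,\zeta,u,v)={}&g(r,u,v)+\tfrac12\tr\big(\zeta^\top D^2\varphi(y)\zeta\big)-D\varphi(y)f(r,y,\zeta)\\
&-K|v-D\varphi(y)\zeta|^2-K|\zeta-z|^2 .
\end{align*}
By (\ref{eq:H}a) there is $K_0\ge1$ such that
\begin{equation}\label{eq:K0}
|\Phi^0_r|\le K_0\big(\alpha_r+|v-D\varphi(y)\zeta|^2+|\zeta-z|^2\big)
\end{equation}
whenever $|y-x|\le1$ and $|u|\le R+1+\max_{\bar B(x,1)}|\varphi|$. For integers $K\ge K_0$, let $\Gamma^K_r$ be the supremum of $\Phi^K_r$ over $|y-x|\le1/K$, $|u-\varphi(y)|\le1/K$ and all $\zeta,v$. This process is progressive, and $-K_0\alpha\le\ell\le\Gamma^K\le K_0\alpha$. By \eqref{eq:K0}, near-maximizers converge to $(x,z,\varphi(x),D\varphi(x)z)$ as $K\to\infty$. Hence $\Gamma^K_r\to\ell_r$.

It is thus enough to fix $K$ and to prove that $\Gamma:=\Gamma^K$ is nonnegative a.e. By Lebesgue's differentiation theorem for $L^1(P)$-valued functions, almost every $s<T$ satisfies $E\alpha_s<\infty$ and
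\begin{equation}\label{eq:Leb}
E\int_s^{s+\delta}\big(|\alpha_r-\alpha_s|+|\Gamma_r-\Gamma_s|\big)dr=o(\delta),\qquad\delta\downarrow0 .
\end{equation}
Fix such an $s$ and put $t=s+\delta$. Note that \eqref{eq:Leb} gives $P(\int_s^t\alpha\,dr\ge a)=o(\delta)$ for every $a>0$.

\emph{Step 2: a test solution.} Let $\tau$ be the minimum of $t$ and the first time $r\ge s$ at which
\[
|z(W_r-W_s)|+C(1+|z|^2)\int_s^r\alpha=\kappa/2 .
\]
Then $P(\tau<t)=o(\delta)$. Apply Lemma~\ref{lem:delay} on $[s,\tau]$ with $\xi=x$ and constant diffusion coefficient $z$, and then Lemma~\ref{lem:correct} with $\ep=\delta^2$. For small $\delta$ we obtain an $f$-solution $Y$ on $[s,\rho]$, with values in $\bar B(x,\kappa)$, such that
\[
Y_s=x,\qquad P(\rho<t)=o(\delta),\qquad E\int_s^\rho|Z-z|^2dr=o(\delta),
\]
and $\sup|Y-x|\to0$ in probability.

Let $U$ be given by (P) with $\ep=\delta^2$. Put $D=U-\varphi(Y)$, $\psi=\psi_K$ and $N_r=\psi(D_{r\wedge\rho})-\psi(0)$. The processes $N$ and $\psi'(D)$ are bounded uniformly in $\delta$. We have $D_t\le0$ on $\{\rho=t\}$, and $P(D_s<-\delta^2)\le\delta^2$. Hence
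\begin{equation}\label{eq:ends}
EN_t^++EN_s^-=o(\delta).
\end{equation}

\emph{Step 3: the limit $\delta\to0$.} By It\^o's formula,
\[
dD\ge-\Phi^0_r(Y,Z,U,V)\,dr+(V-D\varphi(Y)Z)\,dW .
\]
Let $G_r=\{|Y_r-x|\le1/K,\ |D_r|\le1/K\}$ and
\[
H_r=1_{\{r\le\rho\}}\psi'(D_r)\big(1_{G_r}\Gamma_r+1_{G_r^c}K_0\alpha_r+K|Z_r-z|^2\big).
\]
Where $\psi'(D)\neq0$ we have $\varphi(Y)-1<U\le R$, so \eqref{eq:K0} applies. By \eqref{eq:psi}, $N+\int_s^\cdot H\,dr$ is a local submartingale. Since $E\int_s^t|H|dr=O(\delta)$, it is a submartingale. For $r\in[s,t]$ it follows that
\[
EN_r^+\le EN_t^++O(\delta),\qquad EN_r\ge EN_s-O(\delta).
\]
With \eqref{eq:ends} this gives $\sup_rE|N_r|\to0$. Therefore $D_{r\wedge\rho}\to0$ in probability, uniformly in $r\in[s,t]$.

Consequently $|H_r-\Gamma_r|\le K_0\alpha_r\eta_r+O(1)1_{\{r\le\rho\}}|Z_r-z|^2$, where the processes $\eta$ are uniformly bounded and $\sup_rE\eta_r\to0$. By \eqref{eq:Leb}, $E\int_s^t|H_r-\Gamma_s|dr=o(\delta)$. For $A\in\F_s$, the submartingale property and \eqref{eq:ends} now give
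\[
\delta\,E[1_A\Gamma_s]=E\Big[1_A\int_s^tH\,dr\Big]+o(\delta)\ge E[1_A(N_s-N_t)]+o(\delta)\ge o(\delta).
\]
Hence $\Gamma_s\ge0$ a.s.
\end{proof}

The remaining implication is analytic. It uses a concave radial barrier in the manner of \cite{IL}, and the viscosity criterion for convexity of \cite{ALL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iv)$\Rightarrow$(iii)]
Fix one $(\omega,t)$ outside the null set, and fix $m>0$. Take $z=[\nu]$ with $|\nu|=1$. By (\ref{eq:H}a) there is $C_1\ge1$ such that
\begin{equation}\label{eq:curv}
\nu^\top D^2\varphi(y)\nu\ge-C_1\big(1+|D\varphi(y)|^2\big)
\end{equation}
for every $\varphi$ touching $h$ from above at a point $y$ with $|y|\le m+2$.

Let $r_0=1/(6C_1)$ and $\phi(r)=(3C_1)^{-1}\log(1+Mr)$. Choose $M\ge6C_1$ so large that $\phi(r_0)$ exceeds the oscillation of $h$ on $\bar B(0,m+2)$. On $[0,r_0]$ we have $\phi'\ge1$ and
\[
\phi''=-3C_1(\phi')^2<-C_1(1+(\phi')^2).
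\]
Let $|x|\le m+1$. If $h(y)-h(x)-\phi(|y-x|)$ had a positive maximum over $\bar B(x,r_0)$, it would be attained at an interior point other than $x$. There \eqref{eq:curv} would fail for the radial direction $\nu$. So $h(y)-h(x)\le\phi(|y-x|)$ for $|y-x|\le r_0$, and $h$ is Lipschitz on $B(0,m+1)$.

The gradients in \eqref{eq:curv} are therefore bounded on $B(0,m+1)$. So, for some $\Lambda$, every $C^2$ function touching $k=h+\frac\Lambda2|\cdot|^2$ from above in this ball has a nonnegative Hessian at the point of contact. This implies that $k$ is convex there. Indeed, suppose that convexity fails along a segment, which we take on the first axis of coordinates $(y_1,y')$. For a suitable affine $l$, small $\ep>0$ and large $M'$, the function $k-l+\ep y_1^2-M'|y'|^2$ has an interior maximum in a thin cylinder around the segment. The corresponding test function has the eigenvalue $-2\ep$, a contradiction.

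Thus $h$ is locally semiconvex. At a point $y$ where $h$ has a second order expansion, test with the Taylor polynomial plus $\ep|\cdot-y|^2$, and let $\ep\downarrow0$. This gives \eqref{eq:ae}.
\end{proof}

We have shown (i)$\Rightarrow$(P)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i). The assertion on deterministic times follows from Lemma~\ref{lem:P}. Theorem~\ref{thm:main} is proved.

\section{$g$-Convexity for Lipschitz Generators}\label{sec:lip}

Assume now that $f$ and $g$ are Lipschitz in the space variables with constant $\mu$, and that $f(\cdot,0,0)$ and $g(\cdot,0,0)$ belong to $L^2(dP\times dt)$. Then \eqref{eq:H} holds with $\alpha_t=1+\mu+|f(t,0,0)|+|g(t,0,0)|$ and $c(r)=1+\mu+r$.

For $X\in L^2(\F_\tau)$, let $\EE^f_{\sigma,\tau}[X]$ be the value at $\sigma$ of the unique square integrable $f$-solution with terminal value $X$ \cite{PP}. We use the following standard facts \cite{EPQ,BCHMP}. These operators are time consistent and local. They are $L^2$-continuous under $L^2$-convergence of $X$ and a.s. convergence of $\tau$. For a constant $C_0$,
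\begin{equation}\label{eq:apriori}
|\EE^f_{\sigma,\tau}[X]|^2\le C_0\,E\Big[|X|^2+\Big(\int_\sigma^\tau|f(r,0,0)|dr\Big)^2\,\Big|\,\F_\sigma\Big].
\end{equation}
The same holds for $\EE^g$. In addition, $\EE^g$ dominates square integrable subsolutions and obeys the strict comparison theorem.

\begin{theorem}\label{thm:lip}
For a Borel function $h:\R^n\to\R$ the following are equivalent:

(a) $h(\EE^f_{s,t}[X])\le\EE^g_{s,t}[h(X)]$ for all $0\le s\le t\le T$ and all $X\in L^2(\F_t;\R^n)$ with $h(X)\in L^2$;

(b) $h$ is convex and satisfies \eqref{eq:ae};

(c) $h$ satisfies the equivalent conditions of Theorem~\ref{thm:main}.

\noindent If $f(t,y,0)=0$ and $g(t,u,0)=0$ identically, they are also equivalent to:

(d) the inequality in (a) holds for $s=0$ and $t=T$.
\end{theorem}

This contains both characterizations of \cite{JP}, and removes from the second one the polynomial growth of $h$ and the requirement that $g$ be deterministic. For $n=1$ and $h(y)=y$, the last assertion is the converse comparison theorem of \cite{SFJ}.

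\begin{proof}
The implications (b)$\Rightarrow$(c) and (a)$\Rightarrow$(d) are clear.

(c)$\Rightarrow$(a). Let $\tau_m$ be the minimum of $t$ and the time at which $\int_s^r|f(\cdot,0,0)|$ reaches $m$. Let $X_m=X1_{\{|X|\le m,\ \tau_m=t\}}$, which is $\F_{\tau_m}$-measurable. By \eqref{eq:apriori}, $Y^m=\EE^f_{\cdot,\tau_m}[X_m]$ is bounded on $[s,\tau_m]$. Thus $h(Y^m)$ is a bounded $g$-subsolution. Its diffusion coefficient is square integrable, by Lemma~\ref{lem:convex}(b). Comparison gives $h(Y^m_s)\le\EE^g_{s,\tau_m}[h(X_m)]$. Now $X_m\to X$ and $h(X_m)\to h(X)$ in $L^2$, and $h$ is continuous, so we may let $m\to\infty$.

(a)$\Rightarrow$(b). We first prove convexity. Let $x=\theta a+(1-\theta)b$ with $0<\theta<1$, and let $0<\ep<1$. Let $\Sigma$ be a simplex with vertices $v_0,\dots,v_n$ which contains $x$ in its interior, and let $p_i(y)$ be the barycentric coordinates of $y\in\Sigma$. Divide $\R$ into consecutive intervals of standard Gaussian measures
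\[
(1-\ep)\theta,\quad(1-\ep)(1-\theta),\quad\ep p_0(y),\ \dots,\ \ep p_n(y).
\]
Let $X_{t,y}$ equal $a,b,v_0,\dots,v_n$ according to the interval containing $W^1_t/\sqrt t$. Then
\[
\EE^f_{0,t}[X_{t,y}]=(1-\ep)x+\ep y+r_t(y),
\]
where $r_t$ is continuous on $\Sigma$ and $\sup|r_t|=O(\sqrt t)$ by the usual $L^2$ estimates. For small $t$, the map $y\mapsto x-r_t(y)/\ep$ sends $\Sigma$ into itself. By Brouwer's theorem it has a fixed point $y$, and then $\EE^f_{0,t}[X_{t,y}]=x$. Hence
\[
h(x)\le\EE^g_{0,t}[h(X_{t,y})]\le(1-\ep)\big(\theta h(a)+(1-\theta)h(b)\big)+\ep\max_ih(v_i)+O(\sqrt t).
\]
Letting $t\to0$ and then $\ep\to0$ shows that $h$ is convex.

Next we show that, for a stopping time $\tau\ge s$ and bounded $\F_\tau$-measurable $X$,
\begin{equation}\label{eq:stop}
h(\EE^f_{s,\tau}[X])\le\EE^g_{s,\tau}[h(X)] .
\end{equation}
Suppose first that $\tau$ takes values in $\{s=t_0<\dots<t_N\}$. Put $Y^j=\EE^f_{t_j\wedge\tau,\tau}[X]$ and $U^j=\EE^g_{t_j\wedge\tau,\tau}[h(X)]$, so that $h(Y^N)=U^N$. Assume that $h(Y^{j+1})\le U^{j+1}$. Then $h(Y^{j+1})\in L^2$, because $h$ has an affine minorant. On $\{\tau\le t_j\}$ we have $h(Y^j)=U^j$. On $\{\tau>t_j\}$, (a) and comparison give
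\[
h(Y^j)\le\EE^g_{t_j,t_{j+1}}[h(Y^{j+1})]\le U^j .
\]
Backward induction proves \eqref{eq:stop} for such $\tau$. The general case follows by approximating $\tau$ from above.

Now let $Y$ be as in (P), with $\kappa=1$. It\^o's formula for $|Y|^2$ shows that $Z$ is square integrable, so $Y=\EE^f_{\cdot,\tau}[Y_\tau]$. Let $U=\EE^g_{\cdot,\tau}[h(Y_\tau)]$. By \eqref{eq:apriori} it is bounded by a constant which does not depend on $Y$, and $U_s\ge h(Y_s)$ by \eqref{eq:stop}. Thus (P) holds. Lemma~\ref{lem:visc} and the implication (iv)$\Rightarrow$(iii) give \eqref{eq:ae}.

(d)$\Rightarrow$(b). Under the additional assumption, $\EE^f_{0,t}$ and $\EE^g_{0,t}$ are restrictions of $\EE^f_{0,T}$ and $\EE^g_{0,T}$. So the above proof of convexity applies. Take $Y$ and $U$ as in the last paragraph, and put $y=Y_s$, $A=\{U_s<h(y)\}$ and $X=1_AY_\tau+1_{A^c}y$. Then $\EE^f_{0,T}[X]=y$, while
\[
\EE^g_{0,T}[h(X)]=\EE^g_{0,s}[U_s\wedge h(y)].
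\]
If $P(A)>0$, strict comparison makes the right side smaller than $h(y)$, contrary to (d). So (P) holds, and we conclude as before.
\end{proof}

\section{$g$-Affine Functions and Examples}\label{sec:more}

The case of equality forces classical regularity.

\begin{corollary}
Assume \eqref{eq:H}. A Borel function $h$ maps every $f$-solution to a $g$-solution if and only if $h\in C^2(\R^n)$ and, $dP\times dt$-a.e., $\LL^{t,y,z}h=0$ for all $(y,z)$.
\end{corollary}

\begin{proof}
Sufficiency is It\^o's formula. For necessity, apply Theorem~\ref{thm:main} to $h$ with the generator $g$, and to $-h$ with the generator $-g(t,-u,-v)$. Both $h$ and $-h$ are locally semiconvex, so $h\in C^{1,1}_{\rm loc}$, and \eqref{eq:ae} holds with equality. Fix one admissible $(\omega,t)$ and take $z=[\nu]$. The equality shows that $\nu^\top D^2h\,\nu$ agrees a.e. with a continuous function, for each $\nu$. Hence $h\in C^2$, and the equality holds for all $y$.
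\end{proof}

\begin{example}[Smooth $g$-convex functions are not dense]
Let $n=1$ and $f=g=a(t)y$, where $a=1$ on $[0,T/2]$ and $a=-1$ afterwards. By Theorem~\ref{thm:lip}, $h$ is $g$-convex if and only if it is convex and $h(y)=yh'(y)$ a.e. Thus $|y|$ is $g$-convex, whereas every $g$-convex function of class $C^2$ is linear. So the nonsmooth criterion cannot be obtained by approximation with smooth $g$-convex functions.
\end{example}

\begin{example}[The exponent two is sharp]\label{ex:super}
Let $q>2$, $n=d=1$, $f=-1$ and $g=|v|^q$. Put $\beta=(q-2)/(2q-2)$ and $h(y)=(y^+)^\beta/\beta$. For $y>0$, the weighted inequality of arithmetic and geometric means gives
\[
|h'z|^q+h'\ge(h')^{3-2/q}z^2=y^{\beta-2}z^2\ge-\tfrac12h''z^2 .
\]
So $\LL^{t,y,z}h\ge0$ for $y\ne0$. No $C^2$ function touches $h$ from above at $0$. Hence (iv) holds.

The functions $h_\ep(y)=h(y^++\ep)-h(\ep)$ satisfy (iii), and $h\ge h_\ep\to h$ as $\ep\to0$. The proof of (iii)$\Rightarrow$(ii) uses no growth condition, if the integral of the nonnegative function $g$ in \eqref{eq:sub} is allowed to be infinite. With this reading, $h_\ep(Y_\sigma)\le\mathcal E^g_{\sigma,\tau}[h(Y_\tau)]$ for every bounded $f$-solution, so (i) holds for $h$. Yet $h$ is not locally Lipschitz, and (iii) fails. Superquadratic BSDEs are themselves ill posed in general \cite{DHB}.
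\end{example}

\begin{example}[The terminal time must vary]
Let $n=1$, $f=g=2t-T$ and $h\equiv0$. Then $\EE^g_{t,T}[h(X)]=t(T-t)\ge0$, so Jensen's inequality with terminal time $T$ holds for all $t$ and $X$. However, $\LL^{t,y,z}h=2t-T<0$ for $t<T/2$. Thus the additional assumption for (d) in Theorem~\ref{thm:lip} cannot be omitted. The same example shows that the definition of $g$-convexity in the arXiv version of \cite{JP}, which displays only the terminal time $T$, must be read as including earlier terminal times, as the necessity proof there does.
\end{example}

\end{document}
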